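\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,cite,fullpage}

\title{Quasi-pinning without pinning in the lithium\\
isoelectronic series and other Coulomb systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lin}{span}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rr}{\bm{r}}
\newcommand{\ox}{\otimes}
\newcommand{\up}{{\mathord{\uparrow}}}
\newcommand{\dn}{{\mathord{\downarrow}}}
\newcommand{\BD}{\D_{\mathrm{BD}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Calculations on small atoms show that their natural occupation numbers
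nearly saturate some generalized Pauli constraints. Whether saturation
can be exact has remained undecided, even for lithium. We prove that no
eigenstate of an atom or molecule with three or more electrons saturates
a constraint on finitely many occupation numbers, apart from those that
only express their ordering. In particular, no occupation number equals
one. The cause is an entanglement property: with positive probability,
all the electrons lie outside any given finite set of orbitals. Along the
lithium series, the deviation from each such constraint through the
Hartree--Fock point is of exact order $Z^{-2}$. We also bound, with
optimal constants, the weight lost by treating a quasi-pinned state as
pinned.
\end{abstract}

\section{Introduction}

Let $\la_1\ge\la_2\ge\cdots$ be the natural occupation numbers of an
$N$-electron wave function. Besides Pauli's bound $\la_1\le1$ they obey
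further linear inequalities, first noticed by Borland and Dennis
\cite{BD} and classified, for each finite rank (number of spin orbitals),
by Altunbulak and Klyachko \cite{AK}. For three electrons the simplest
ones are
\begin{gather}
\BD:=1-\la_1-\la_2+\la_3\ge0,
\label{eq:BD}\\
\begin{aligned}
\la_1+\la_2+\la_4+\la_7&\le2,&\qquad\la_1+\la_2+\la_5+\la_6&\le2,\\
\la_2+\la_3+\la_4+\la_5&\le2,&\qquad\la_1+\la_3+\la_4+\la_6&\le2.
\end{aligned}
\label{eq:seven}
\end{gather}
These hold in every rank. A state is \emph{pinned} when it saturates such
an inequality, and \emph{quasi-pinned} when it nearly does.

Klyachko proposed that atomic states can be pinned \cite{Kly}. Schilling,
Gross and Christandl found only quasi-pinning in a harmonic model, and
warned that numerical methods would hardly tell the two apart \cite{SGC}.
Benavides-Riveros, Gracia-Bond\'ia and Springborg \cite{BGS} studied
lithium in ranks up to eight. They found some inequalities saturated and
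others nearly so, followed one deviation along the isoelectronic series,
and bounded in rank seven the weight of the determinants that pinning
would forbid. Later small-basis work reported exact pinning \cite{CM}.
The most accurate study known to us \cite{atoms} excluded pinning
numerically for some states of beryllium. For the lithium ground state,
computed with 962 spin orbitals, it could not: the distance found,
$6.46\times10^{-5}$, was below the truncation error,
$8.73\times10^{-4}$. Meanwhile, weight bounds like that of \cite{BGS}
have been developed in \cite{Sch,SBV}, and most generally by Reuvers
\cite{Reu}.

Here we work with the exact wave function. Our main result,
Theorem~\ref{thm:main}, implies that \textbf{no atomic or molecular
eigenstate with $N\ge3$ is pinned to a constraint on finitely many
occupation numbers}, unless that constraint follows from their ordering.
The closest rigorous result is the theorem of Friesecke \cite{Fri} and
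Lewin \cite{Lew} that infinitely many $\la_i$ are nonzero. That property
is compatible with pinning, for instance with $\la_1=1$ or $\BD=0$, so we
must strengthen it.

The paper is arranged as follows.

Section~\ref{sec:two} fixes notation and isolates the two-electron fact
on which the rest depends.

Section~\ref{sec:ent} proves the entanglement theorem for Coulomb
eigenstates.

Section~\ref{sec:pin} deduces the absence of pinning. It also treats the
infinite extension of the first inequality in \eqref{eq:seven}, and the
dependence on the nuclear charge in the lithium series.

Section~\ref{sec:quasi} sharpens the weight bounds of
\cite{BGS,Sch,SBV,Reu}, and Section~\ref{sec:concl} concludes.

Two appendices follow. The first describes the constraints to which our
main result applies, and the second proves the estimates of
Section~\ref{sec:quasi}. Units are atomic.

\section{The simplest case: two electrons}
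\label{sec:two}

Let $\Hi=L^2(\R^3)\ox\C^2$. By an \emph{eigenstate} we mean a normalized
eigenvector $\Psi\in\wedge^N\Hi$, ground or excited, of
\[
H=\sum_{a=1}^N\Bigl(-\tfrac12\nabla_a^2
-\sum_k\frac{Z_k}{|\rr_a-\bm R_k|}\Bigr)+\sum_{a<b}\frac1{r_{ab}},
\qquad r_{ab}=|\rr_a-\rr_b|,
\]
with finitely many fixed nuclei. By elliptic regularity, each spin
component of $\Psi$ is analytic on the connected open set where no two
particles meet. ``Analytic'' always means real-analytic with complex
values.

Normalized Slater determinants are written $[\vf_1\cdots\vf_N]$. For a
one-particle operator $h$ put $\hat h=\sum_ah_a$. The one-body matrix
$\rho(\Phi)$ of a vector $\Phi$, normalized or not, is defined by
$\Tr h\rho(\Phi)=\langle\Phi,\hat h\Phi\rangle$, and $\la_i(\Phi)$ are
its eigenvalues in decreasing order. For the state $\Psi$ under study we
write simply $\rho$ and $\la_i$, and denote the natural orbitals by
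$\al_i$.

A two-particle function has \emph{finite rank} if it is a finite sum of
products $a(\rr)b(\rr')$. One-body operators preserve this property. The
Coulomb repulsion destroys it, which is the mechanism behind
\cite{Fri,Lew}. We need a local form of this fact.

\begin{lem}
\label{lem:two}
Let $U,U'\subset\R^3$ be disjoint open balls, and let $f,g$ be functions
of finite rank on $U\times U'$, with analytic factors. If
$|\rr-\rr'|\,f=g$, then $f=0$.
\end{lem}

\begin{proof}
Suppose $f\ne0$. Write $f=\sum_ia_i(\rr)b_i(\rr')$ with $a_1\ne0$ and the
$b_i$ linearly independent, and $g=\sum_jc_j(\rr)d_j(\rr')$. Let $K$ be
the field of fractions of the analytic functions on $U$, and $K_0$ the
subfield of rational functions. Let $L\subset K$ be generated over $K_0$
by the functions $s_y(\rr)=|\rr-y|$, $y\in U'$. Choose an $L$-linear map
$\pi\colon K\to L$ with $\pi(a_1)=1$. Then
\[
s_y\sum_ib_i(y)\,\pi(a_i)=\sum_jd_j(y)\,\pi(c_j)
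\qquad\text{for every }y\in U'.
\]
The $\pi(a_i)$ and $\pi(c_j)$ lie in one finite extension $L_0$ of $K_0$.
Since the $b_i$ are independent, the sum on the left is nonzero for $y$
in a nonempty open set. Hence $s_y\in L_0$ for infinitely many $y$.

The polynomials $s_y^2$ are irreducible and pairwise non-proportional, so
the fields $K_0(s_y)$ are all different. But a finite extension in
characteristic zero has only finitely many intermediate fields.
\end{proof}

\section{Entanglement of Coulomb eigenstates}
\label{sec:ent}

Infinite rank means that, given finitely many orbitals, \emph{at least
one} electron is found outside their span with positive probability. We
show that the same holds for \emph{all the electrons at once}.

\begin{thm}
\label{thm:ent}
Let $\Psi$ be an eigenstate with $N\ge2$, let $P$ be an orthogonal
projection of finite rank on $\Hi$, and let $Q=1-P$. Then
$Q^{\ox N}\Psi\ne0$.
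\end{thm}

The idea is to expand $\Psi$ in products of interelectronic distances,
labelled by graphs on the $N$ electrons. If the theorem failed, each
graph would miss a vertex, and the Schr\"odinger equation does not allow
this.

\begin{proof}
Suppose that $Q^{\ox N}\Psi=0$.

\emph{Step 1: localization.} We have
$\Psi=\sum_aQ_1\cdots Q_{a-1}P_a\Psi$. Choose a nonzero spin component
$\psi$, and open balls $U_1,\dots,U_N$ whose closures are disjoint and
contain no nucleus. On $U=U_1\times\dots\times U_N$ we have $\psi\ne0$
and
\begin{equation}
(1-p_1)\cdots(1-p_N)\psi=0,
\label{eq:local}
\end{equation}
where $p_a$ acts on the variable $\rr_a$ and projects orthogonally onto
some finite-dimensional space $A_a\subset L^2(U_a)$.

We may take the $A_a$ to consist of analytic functions. Indeed, regard
$(1-p_2)\cdots(1-p_N)\psi$ as the kernel of an operator into $L^2(U_1)$.
Its range lies in $A_1$, and \eqref{eq:local} survives if $A_1$ is
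replaced by that range. The elements of the range are integrals of $\psi$
against $L^2$ functions of $\rr_2,\dots,\rr_N$, so they are analytic near
$\overline U_1$. Treat $A_2,\dots,A_N$ in turn in the same way. Now
$\psi=\sum_a(1-p_1)\cdots(1-p_{a-1})p_a\psi$ gives a finite sum
\begin{equation}
\psi=\sum_{a,i}\phi_{ai}(\rr_a)\,\omega_{ai},
\label{eq:slice}
\end{equation}
in which all factors are analytic and $\omega_{ai}$ does not depend on
$\rr_a$.

\emph{Step 2: a basis labelled by graphs.} An \emph{edge} is a pair
$e=\{a,b\}\subset\{1,\dots,N\}$, and a \emph{graph} $T$ is a set of
edges. Put $r_e=r_{ab}$ and $r_T=\prod_{e\in T}r_e$. For
$S\subset\{1,\dots,N\}$ define fields $F_S\subset L_S\subset K_S$:
\begin{itemize}
\item $K_S$ is the field of fractions of the analytic functions on
$\prod_{a\in S}U_a$;
\item $F_S$ is generated by the one-particle fields $K_{\{a\}}$,
$a\in S$;
\item $L_S$ is generated by $F_S$ and the $r_e$ with $e\subset S$.
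\end{itemize}
All three equal $\C$ for $S=\emptyset$. We omit the index when
$S=\{1,\dots,N\}$.

Clearly $r_e^2\in F$. However, $r_T\notin F$ for $T\ne\emptyset$.
Otherwise $r_Tf=g$, where $f\ne0$ and $g$ are finite sums of products of
analytic one-particle functions. Freezing all variables except those of
one edge of $T$, at a point where $f\neq0$, would contradict
Lemma~\ref{lem:two}. By the standard theorem on adjoining square roots,
the $r_T$ therefore form a basis of $L$ over $F$.

For each $S$ choose $B_S\subset K_S$ representing an $L_S$-basis of $K_S$
modulo the $L_S$-span of the $K_R$ with $R\subsetneq S$. We take
$B_\emptyset=\{1\}$. By induction, $K_S$ is the $L_S$-span of
$\bigcup_{R\subset S}B_R$.

The union of all the $B_S$ is linearly independent over $L$. To see this,
take a finite relation $\sum_b\ell_b\,b=0$ with all $\ell_b\ne0$, and let
$S$ be maximal among the sets that occur. Write each $b$ as a quotient of
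analytic functions of its variables, and each $\ell_b$ as a quotient of
polynomials in the $r_e$ and in analytic one-particle functions. Pick a
point of $U$ where no numerator or denominator vanishes, and freeze there
the variables outside $S$. Each $\ell_b$ becomes a nonzero element of
$L_S$. The elements of $B_S$ are unchanged, while those of $B_R$, for
$R\ne S$, fall into $K_{R\cap S}$ with $R\cap S\subsetneq S$. This
contradicts the choice of $B_S$.

Thus the products $r_Tb$ form a basis of $K$ over $F$. The expansion of
an element of $K_R$ involves only edges inside $R$, and only $b\in B_S$
with $S\subset R$. Since $\phi_{ai}\in F$, equation \eqref{eq:slice}
gives:
\begin{quote}
$(*)$\quad If $r_Tb$ with $b\in B_S$ occurs in $\psi$, then some vertex
outside $S$ lies on no edge of $T$.
\end{quote}

\emph{Step 3: the Schr\"odinger equation.} Fix $S$ maximal among the sets
occurring in $\psi$, and let $\E$ be the set of edges not contained in
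$S$. Let $\M$ be the $L$-span of the $B_R$ with $R\not\supset S$. For
$T\subset\E$, let $V_T$ be the $F$-span of the products $r_Tr_{T_0}b$,
where $b\in B_S$ and $T_0$ is a graph inside $S$. The sum of $\M$ and the
$V_T$ is direct, and
\[
\psi\equiv\sum_{T\subset\E}u_T\pmod\M,
\qquad u_T\in V_T\text{ not all zero}.
\]
The fields $F$ and $K_R$ are closed under differentiation, and
derivatives of $r_e$ lie in $Fr_e$. Hence $\M$ is stable under
differentiation and under multiplication by $L$. Moreover $V_T+\M$ is the
sum of $\M$ and the $F$-span of $r_TK_S$. It is therefore stable under
$H-E-\sum_{e\in\E}1/r_e$, where $E$ is the energy. Finally, for $e\in\E$,
multiplication by $1/r_e$ sends $V_T$ to $V_{T\cup e}$ if $e\notin T$,
and to $V_{T\setminus e}$ if $e\in T$.

Let $k$ be the largest size of a graph $T$ with $u_T\ne0$. For
$T'\subset\E$ of size $k+1$, the component of $(H-E)\psi=0$ in $V_{T'}$
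is $\sum_{e\in T'}u_{T'\setminus e}/r_e=0$. With $g_T:=r_Tu_T$,
multiplication by $r_{T'}$ turns this into
\begin{equation}
\sum_{e\in T'}g_{T'\setminus e}=0.
\label{eq:up}
\end{equation}

\emph{Step 4: the contradiction.} Consider the nonzero polynomial with
coefficients in $K$
\[
q(t)=\sum_{T\subset\E,\ |T|=k}g_T\prod_{e\in\E\setminus T}t_e .
\]
Equation \eqref{eq:up} says that $\sum_e\partial q/\partial t_e=0$. So
$q$ is unchanged when one constant is added to all the $t_e$.

Call $C\subset\E$ a \emph{cover} if every vertex outside $S$ lies on an
edge of $C$. By $(*)$, no $T$ with $g_T\ne0$ contains a cover. Hence
$q(t)=0$ if $t$ vanishes on a cover. By translation, $q(t)=0$ if $t$ is
constant on a cover.

Every $t\in\{0,1\}^\E$ is constant on a cover. Indeed, if the edges with
$t_e=0$ do not form one, there is a vertex $a\notin S$ all of whose edges
have $t_e=1$, and these edges reach every vertex. So $q$ vanishes on
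$\{0,1\}^\E$. As it has degree at most one in each variable, $q=0$, a
contradiction.
\end{proof}

For three electrons, the theorem says that an eigenstate is never a
finite superposition of biseparable states $\vf\wedge\omega$. For any
$N$, it shows that an expansion allowing at most $N-1$ electrons outside
a finite active space is never exact, even with a complete set of
external orbitals.

\section{Absence of pinning}
\label{sec:pin}

\subsection{The main theorem}

By a \emph{constraint} we mean an inequality with bounded real
coefficients,
\[
\D(\Phi):=\ka_0\|\Phi\|^2+\sum_{i\ge1}\ka_i\la_i(\Phi)\ge0,
\]
valid for all $\Phi\in\wedge^N\Hi$. It is \emph{finite} if only finitely
many $\ka_i$ are nonzero. It is an \emph{ordering constraint} if $\D$ is
a sum of nonnegative multiples of the differences $\la_k-\la_{k+1}$.
Ordering constraints can be saturated by symmetry, and are not counted
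among the generalized Pauli constraints.

\begin{thm}
\label{thm:main}
Let $\Psi$ be an eigenstate with $N\ge2$. Then $\D(\Psi)>0$ for every
constraint such that
\begin{equation}
\ka_0+N\liminf_{i\to\infty}\ka_i>0.
\label{eq:tail}
\end{equation}
For $N\ge3$, this includes every finite constraint that is not an
ordering constraint.
\end{thm}

The link with Theorem~\ref{thm:ent} is a kinematic lower bound. It needs
only one gap in the spectrum, so the degeneracies present in atoms do no
harm.

\begin{lem}
\label{lem:lower}
Let $\D$ be a constraint and $\Psi$ any normalized state. Suppose that
$\la_M>\la_{M+1}$ and $\theta:=\ka_0+N\inf_{i>M}\ka_i>0$. Let $P$ project
onto $\al_1,\dots,\al_M$, and put $Q=1-P$. Then
\[
\D(\Psi)\ge\frac{\theta^2}{\theta+\Omega C_M}\,\|Q^{\ox N}\Psi\|^2,
\qquad\Omega:=\sup_{i,j\ge1}(\ka_i-\ka_j),\quad
C_M:=\frac{2N\la_M}{\la_M-\la_{M+1}}.
\]
\end{lem}

\begin{proof}
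Put $\chi=Q^{\ox N}\Psi$ and $w=\|\chi\|^2$. For $0\le s\le1$ let
$\Phi=\Psi-s\chi$ and $\sigma=2s-s^2$, so that $\|\Phi\|^2=1-\sigma w$.
One-body operators commuting with $P$ conserve the number of electrons in
the range of $Q$. Therefore
\[
P\rho(\Phi)P=P\rho P,\qquad Q\rho(\Phi)Q=Q\rho Q-\sigma\rho(\chi).
\]
Let $\mu_1\ge\dots\ge\mu_M$ and $\mu_{M+1}\ge\mu_{M+2}\ge\cdots$ be the
eigenvalues of these two blocks. Then $\mu_i=\la_i$ for $i\le M$. For
$i>M$ the numbers $\la_i-\mu_i$ are nonnegative and sum to $N\sigma w$.

By the min-max principle, $\la_i(\Phi)\ge\mu_i$ for $i\le M$ and
$\la_i(\Phi)\le\mu_i$ for $i>M$. Since the traces agree, both groups of
deviations have the same total $\delta\ge0$. Hence
\begin{equation}
0\le\D(\Phi)\le\D(\Psi)-\sigma\theta w+\Omega\delta.
\label{eq:var}
\end{equation}

Now $\delta=\langle\Phi,\hat h\Phi\rangle$ with $h=P'-P$, where $P'$
projects onto $M$ leading natural orbitals of $\Phi$. In the basis
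$(\al_i)$ set
\[
x=\sum_{i\le M}\la_i(1-P'_{ii}),\qquad y=\sum_{i>M}\la_iP'_{ii}.
\]
From $\Tr P'=M$ we get $y\le x\la_{M+1}/\la_M$. Equivalently,
$x+y\le\gamma(x-y)$ with $\gamma=(\la_M+\la_{M+1})/(\la_M-\la_{M+1})$.
Moreover
\[
\langle\Psi,\hat h\Psi\rangle=y-x,\qquad
\|\hat h\Psi\|^2\le N\Tr h^2\rho=N(x+y),\qquad\|\hat h\|\le N.
\]
It follows that
\[
\delta\le-(x-y)+2s\sqrt{N\gamma w(x-y)}+Ns^2w
\le N(\gamma+1)s^2w=C_Ms^2w.
\]
Insert this in \eqref{eq:var} and take $s=\theta/(\theta+\Omega C_M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:ent}, $\rho$ has infinite rank, so
$\la_M>\la_{M+1}$ for arbitrarily large $M$. By \eqref{eq:tail},
$\theta>0$ for large $M$. Lemma~\ref{lem:lower} and
Theorem~\ref{thm:ent} then give $\D(\Psi)>0$. The last assertion is
proved in Appendix~\ref{app:constraints}.
\end{proof}

We note some consequences.
\begin{itemize}
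\item Every eigenstate with $N\ge2$ has $\la_1<1$.
\item The inequalities \eqref{eq:BD} and \eqref{eq:seven} are strict in
every eigenstate of every member of the lithium series. The exact
saturations found in ranks six and seven in \cite{BGS} are thus effects
of the truncation.
\item Both proofs apply unchanged to constraints on the spin-summed
occupation numbers in a sector of fixed spin, provided \eqref{eq:tail}
holds. In that case $P$ acts only on space, so $\Phi$ stays in the
sector.
\end{itemize}

\subsection{The infinite Altunbulak--Klyachko inequality}

The most strongly saturated inequality in \cite{BGS} is the first one in
\eqref{eq:seven}. It has an infinite extension \cite{AK,Kly}, which
violates \eqref{eq:tail} and needs its own argument.

\begin{thm}
\label{thm:series}
Let $i_j=1+\binom j2$. Every three-electron eigenstate satisfies
\[
\sum_{j\ge1}\la_{i_j}=\la_1+\la_2+\la_4+\la_7+\la_{11}+\cdots<2.
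\]
\end{thm}

\begin{proof}
Choose successively unit vectors $e_j\in\lin(\al_1,\dots,\al_{i_j})$,
orthogonal to the $e_p$ with $p<j$ and to the orbitals
$f_{pq}=a(e_q)a(e_p)\Psi$ with $p<q<j$. Here $a(\cdot)$ is the
annihilation operator. The choice is possible because these are
$\binom j2<i_j$ linear conditions. Then $\Psi$ contains no determinant
$[e_pe_qe_j]$, so at most two electrons occupy the closed span $A$ of the
$e_j$. Thus
\[
\sum_j\la_{i_j}\le\sum_j\langle e_j,\rho e_j\rangle\le2.
\]

Suppose that equality holds throughout. Then
$\langle e_j,\rho e_j\rangle=\la_{i_j}$, exactly two electrons are in
$A$, and $\Psi=\sum_{p<q}a^\dagger(e_p)a^\dagger(e_q)f_{pq}$. The terms
with $q>J$ have total weight at most $t_J:=\sum_{j>J}\la_{i_j}$. The
other terms use at most $J+\binom J2=i_{J+1}-1$ orbitals. Since
$i_j-i_{j-1}=j-1$, Ky Fan's principle gives
\[
(J+1)\,t_{J+1}\le\sum_{k\ge i_{J+1}}\la_k\le3t_J .
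\]
Hence $t_J\le2\cdot3^J/J!$, and $\la_k$ decays faster than every power of
$k$.

We exclude such decay by the method of Sobolev \cite{Sob}. Let $\psi$ be
a nonzero spin component. Near a point where $\rr_1=\rr_2$ and no other
particles meet, $\psi=\psi'+r_{12}\psi''$ with $\psi',\psi''$ analytic
\cite[Theorem~1.4 and Remark~1.6]{FHHS}. For $z\in\R^3$, the product of
$|z|$ and a nonzero polynomial is never a polynomial. This shows that
$\psi''\ne0$: otherwise $\psi$ and, by the Schr\"odinger equation,
$\psi/r_{12}$ would both be analytic, and their lowest Taylor terms in
$z=\rr_1-\rr_2$ would give a contradiction.

Integrate $\psi$ against a suitable normalized function of $\rr_3$ with
small support. Multiply by $\zeta(\rr_1)\zeta(\rr_2)$, where
$0\le\zeta\le1$ is a smooth nonzero cutoff. This produces a kernel
$\zeta(\rr_1)\,(u'+r_{12}u'')\,\zeta(\rr_2)$ with $u',u''$ analytic and
$u''\ne0$. Its singular values satisfy $3s_k^2\le\la_k$.

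Let $p(\rr_1,z)$, of degree $\ell$ in $z$, be the lowest nonzero Taylor
term of $u''$. The kernel defines a compactly supported classical
pseudodifferential operator of order $-m=-4-\ell$. Its principal symbol
is $\zeta^2$ times the Fourier transform of $|z|\,p$. The symbol is
nonzero, because $|z|\,p$ is not a polynomial. By the Birman--Solomyak
formula \cite{BS}, $k^{m/3}s_k$ tends to a positive constant times the
$L^{3/m}$ quasi-norm of this symbol on $\R^3\times S^2$. So
$\la_k\ge ck^{-2m/3}$ with $c>0$, a contradiction.
\end{proof}

\subsection{Dependence on the nuclear charge}

Let $\xi=3-\la_1-\la_2-\la_3$ measure the distance to the Hartree--Fock
point $(1,1,1,0,\dots)$. In the harmonic model of \cite{SGC} the
deviation from pinning is of order $\xi^2$ at weak coupling. The lithium
series behaves differently.

\begin{thm}
\label{thm:Z}
Let $\D$ be a finite three-electron constraint that vanishes at the
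Hartree--Fock point and is not an ordering constraint. For the ground
state of the lithium-like ion, as $Z\to\infty$,
\[
\D=c_\D Z^{-2}+O(Z^{-3}),\qquad\xi=c\,Z^{-2}+O(Z^{-3}),
\qquad\text{with }c_\D>0,\ c>0.
\]
\end{thm}

\begin{proof}
\emph{The expansion.} After rescaling, the Hamiltonian is
$\hat h+\eps\sum_{a<b}1/r_{ab}$, with $\eps=1/Z$ and $h$ the hydrogen
Hamiltonian. For large $Z$ the ground state is a ${}^2S$ doublet
\cite{FG}. In the sector of zero orbital angular momentum and
$S_z=-\frac12$, the lowest eigenvalue of $\hat h$ is simple and isolated.
Its eigenvector is $\Psi_0=[\vf_1\vf_2\vf_3]$, where $\vf_1=2s\dn$,
$\vf_2=1s\dn$ and $\vf_3=1s\up$. Analytic perturbation theory \cite{Kato}
therefore applies.

The first-order correction consists of single and double excitations. A
one-particle unitary $1+O(\eps)$ removes the single ones without changing
the $\la_i$. What remains is
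\begin{equation}
\Psi_0+\eps\sum_{i=1}^3a^\dagger(\vf_i)\,\tau_i+O(\eps^2),
\label{eq:pert}
\end{equation}
with the usual pair functions \cite{Sin}
\[
\tau_i=Q_0^{\ox2}u_i,\qquad u_i=-R_i\,r_{12}^{-1}[\vf_j\vf_k].
\]
Here $(i,j,k)$ is cyclic, $Q_0$ projects off $\vf_1,\vf_2,\vf_3$, and
$R_i$ is the reduced resolvent of $h_1+h_2$ at the energy $E_i$ of
$[\vf_j\vf_k]$. This energy is $-1$ or $-\frac58$, an isolated eigenvalue
of finite multiplicity.

Consider \eqref{eq:pert} for an arbitrary triple $\tau$ in
$\wedge^2Q_0\Hi$. Let $g_1\ge g_2\ge g_3$ be the eigenvalues of the Gram
matrix $G_{ij}=\langle\tau_j,\tau_i\rangle$, and
$\nu_1\ge\nu_2\ge\cdots$ those of $\Gamma=\sum_i\rho(\tau_i)$. After
normalization, the one-body matrix has diagonal blocks
$1-\eps^2(\Tr G-G)$ and $\eps^2\Gamma$, up to $O(\eps^3)$. Its
off-diagonal block is $O(\eps^2)$ and moves the eigenvalues by
$O(\eps^4)$. Using $\ka_0+\ka_1+\ka_2+\ka_3=0$, we find
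$\xi=2\eps^2\Tr G+O(\eps^3)$ and $\D=\eps^2\Delta(\tau)+O(\eps^3)$, where
\begin{equation}
\Delta(\tau)=\ka_0\Tr G+\sum_{i=1}^3\ka_ig_i+\sum_{j\ge1}\ka_{3+j}\nu_j.
\label{eq:Delta}
\end{equation}
In particular $\Delta\ge0$ for every triple. We must show that
$\Delta>0$ for the physical one.

\emph{No nontrivial combination $\sum_ic_i\tau_i$ has finite rank.}
Suppose one has. Each $u_i-\tau_i$ has finite rank, hence so has
$\sum_ic_iu_i$. Let $\Pi_1,\Pi_2,\Pi_3$ be the spin projections onto the
singlet and onto the triplets with $S_z=0$ and $S_z=-1$. Then
$\Pi_iu_l=0$ for $l<i$. Taking the largest $i$ with $c_i\ne0$, we see
that $\Pi_iu_i$ has finite rank.

This function lies in the Sobolev space $H^2$, so its factors may be
taken in $H^2$. Applying $h_1+h_2-E_i$ shows that
$r_{12}^{-1}\Pi_i[\vf_j\vf_k]$ has finite rank, since the eigenfunctions
at $E_i$ have finite rank. On a product of separated balls away from the
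nucleus the factors can be taken analytic, as in Step~1 above.
Lemma~\ref{lem:two} then gives $\Pi_i[\vf_j\vf_k]=0$, which is false.

\emph{Positivity.} It follows that $c=2\Tr G>0$ and that $\Gamma$ has
infinite rank. Choose $M$ with $\nu_M>\nu_{M+1}$ and $\ka_{3+j}=0$ for
$j>M$. Let $Q$ project off the first $M$ eigenvectors of $\Gamma$. The
vectors $\chi_i=Q^{\ox2}\tau_i$ differ from the $\tau_i$ by functions of
finite rank, so their Gram matrix $G_\chi$ is positive definite.

For small $s>0$, apply the matrix $(1-sG_\chi^{-1})^{1/2}$ to the triple
$(\chi_i)$, keeping each $\tau_i-\chi_i$ fixed. This replaces $G$ by
$G-s$. The leading $M\times M$ block of $\Gamma$ is unchanged and the
other blocks change by $O(s)$, so $\nu_1,\dots,\nu_M$ change by $O(s^2)$.
By \eqref{eq:Delta},
\[
0\le\Delta(\tau)-s(3\ka_0+\ka_1+\ka_2+\ka_3)+O(s^2)
=\Delta(\tau)-2\ka_0s+O(s^2).
\]
Since $\ka_0>0$ by Appendix~\ref{app:constraints}, we conclude that
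$c_\D=\Delta(\tau)>0$.
\end{proof}

For \eqref{eq:BD}, formula \eqref{eq:Delta} gives $c_\D=2g_3$, and hence
\[
0<\lim_{Z\to\infty}\frac{\BD}{\xi}=\frac{g_3}{\Tr G}
\le\frac{\|\tau_3\|^2}{\|\tau_1\|^2+\|\tau_2\|^2+\|\tau_3\|^2}.
\]
The pair function $\tau_3$ belongs to the two electrons of parallel spin.
Thus the limiting relative deviation is at most the share of that pair in
the double excitations.

\section{What quasi-pinning still implies}
\label{sec:quasi}

Since the exact states are not pinned, the selection rules can hold for
them only approximately. Given orthonormal orbitals $(\beta_i)$ with
number operators $\hat n_i$, put
$\hat\D_\beta=\ka_0+\sum_i\ka_i\hat n_i$. Let $W_\beta$ be the weight of
$\Psi$ outside the kernel of $\hat\D_\beta$, that is, on the forbidden
determinants. The next two theorems are proved in
Appendix~\ref{app:bounds}.

The first concerns \eqref{eq:BD} in the natural orbitals. The allowed
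determinants are $[\al_1\al_2\al_3]$, $[\al_1\al_j\al_k]$ and
$[\al_2\al_j\al_k]$, with $j,k\ge4$.

\begin{thm}
\label{thm:natural}
Every three-electron state with $\la_3>\la_4$, of finite or infinite
rank, satisfies
\[
\tfrac12\BD\le W_\al\le\frac{\la_3+\la_4}{\la_3-\la_4}\,\BD.
\]
The upper bound becomes false if multiplied by any constant less than
one.
\end{thm}

If the orbitals may be adapted, no gap is needed and the constraint may
be general.

\begin{thm}
\label{thm:adapted}
Let $\D\ge0$ be valid on $\wedge^N\C^d$, with integer coefficients and
not identically zero. Suppose that some state with distinct occupation
numbers saturates it. Let $m\ge1$ be the least positive eigenvalue of
$\hat\D$. Then every normalized $\Psi\in\wedge^N\C^d$ admits an
orthonormal basis $(\beta_i)$ such that
\[
m\,W_\beta+\sum_{i<j}|\langle\beta_i,\rho\beta_j\rangle|^2\le\D(\Psi).
\]
The constant one on the right cannot be lowered in general.
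\end{thm}

These compare with earlier bounds as follows.
\begin{itemize}
\item The theorem of \cite{BGS} assumes rank seven, $\xi<\frac1{11}$, and
pinning to the first inequality of \eqref{eq:seven}. In that setting
$\BD$ is their $\D^2_7$, and $W_\al$ is the weight outside their nine
determinants. Their coefficient is $(1+9\xi)/(1-11\xi)$.
Theorem~\ref{thm:natural} drops all three assumptions, and its
coefficient is at most $1/(1-2\xi)$ when $\xi<\frac12$.

\item In rank six $\la_3+\la_4=1$. The estimates of \cite{Sch} add up to
$W_\al\le\BD/(\la_3-\la_4)+4\BD$, and Theorem~\ref{thm:natural} removes
the last term.

\item For general constraints, \cite{SBV} obtains $W_\beta\le2\D$ away
from degeneracies. Reuvers \cite{Reu} allows degeneracies, under the same
hypothesis on the saturating states as ours. He proves
$W_\beta\le\arcsin^2\sqrt{\D/b}$ for $\D<b$, where $b\le m$ is a
combinatorial constant. It equals $\frac17$ in the Borland--Dennis case,
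and his general lower bound for it is $2^d/(d\,(d+1)^{(d+1)/2})$.
Theorem~\ref{thm:adapted} gives $W_\beta\le\D/m$, with no smallness
condition and no loss in the rank. His basis is also the natural basis of
a nearby pinned state, which we do not claim for ours.
\end{itemize}

\section{Conclusion}
\label{sec:concl}

The Coulomb repulsion lets all the electrons leave any finite set of
orbitals together. This keeps every eigenstate with $N\ge3$ strictly
inside each finite generalized Pauli constraint. In the lithium series,
the deviations from the constraints through the Hartree--Fock point have
the same order in $1/Z$ as the distance to that point. Quasi-pinning
there is a matter of small positive coefficients, given by
\eqref{eq:Delta}. The selection rules remain useful, because in suitable
orbitals the weight they discard never exceeds the deviation.

Two questions remain open. Apart from Theorem~\ref{thm:series}, we have
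not treated infinite constraints that violate \eqref{eq:tail}. Also,
Theorem~\ref{thm:ent} is qualitative: a numerical lower bound for neutral
lithium would need an estimate of the weight $\|Q^{\ox N}\Psi\|^2$ and of
the gap in Lemma~\ref{lem:lower}.

\appendix

\section{On the constraints in infinite rank}
\label{app:constraints}

Let $N\ge3$ and let $\D$ be a finite constraint. With all the orbitals
orthonormal, consider
\[
\frac1{\sqrt{kn}}\sum_{i=1}^k\sum_{j=1}^n
[e_i\,f_{ij}^1\cdots f_{ij}^{N-1}].
\]
Any two of these determinants differ in at least two orbitals, so the
one-body matrix is diagonal. It has $k$ eigenvalues equal to $1/k$, and
the other nonzero ones equal $1/(kn)$. Letting $n\to\infty$ gives
\[
\ka_0+(\ka_1+\dots+\ka_k)/k\ge0\qquad\text{for all }k.
\]
Letting $k\to\infty$ gives $\ka_0\ge0$. If $\ka_0=0$, then
$\D=\sum_k(\ka_1+\dots+\ka_k)(\la_k-\la_{k+1})$ is an ordering
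constraint. Every other finite constraint has $\ka_0>0$, and so satisfies
\eqref{eq:tail}.

Every Klyachko inequality extends to a finite constraint. Let $\D\ge0$
hold in rank $d$. For a normalized $\Psi\in\wedge^N\Hi$, let $P$ project
onto $\al_1,\dots,\al_d$. Put $\Phi=P^{\ox N}\Psi$ and
$\eta=N-\la_1-\dots-\la_d$. Then $1-\|\Phi\|^2\le\eta$, and
$P\rho P-\rho(\Phi)=P\rho(\Psi-\Phi)P$ is positive with trace at most
$N\eta$. From $\D(\Phi)\ge0$ we obtain
\[
\ka_0+\sum_{i\le d}\ka_i\la_i+C\eta\ge0,
\qquad C=|\ka_0|+N\max_{1\le i\le d}|\ka_i|.
\]
Theorem~\ref{thm:main} applies for every $C$ that makes this inequality
valid, including the smallest, unless the result is an ordering
constraint.

\section{Bounds for the forbidden weight}
\label{app:bounds}

\begin{proof}[Proof of Theorem~\ref{thm:natural}]
Let $c_{ijk}$ be the amplitudes in the natural orbitals. The operator
$1-\hat n_1-\hat n_2+\hat n_3$ has eigenvalues $-1,0,1,2$. Let $w_-$ and
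$w_+$ be the weights on its negative and positive eigenspaces. Then
\[
W_\al=w_++w_-,\qquad w_+-w_-\le\BD\le2w_+,\qquad
w_-=\sum_{j\ge4}|c_{12j}|^2 .
\]
The vectors $a(\al_j)\Psi$ are orthogonal, with squared norms $\la_j$.
Bessel's inequality for the unit vector $[\al_1\al_2]$ gives
$\sum_{j\ge3}|c_{12j}|^2/\la_j\le1$, omitting terms with $\la_j=0$.
Therefore
\[
w_-\le\frac{\la_4}{\la_3}\bigl(\la_3-|c_{123}|^2\bigr)
\le\frac{\la_4}{\la_3}\,w_+,
\]
since every determinant containing $\al_3$, other than
$[\al_1\al_2\al_3]$, has a positive eigenvalue. Both bounds follow. The
same lines prove \eqref{eq:BD} in every rank.

For sharpness we use an example from \cite{Reu}. Normalize
\[
\sqrt{0.5}\,[e_1e_2e_3]+\sqrt{0.3}\,[e_1e_4e_5]
+\sqrt{0.2}\,[e_2e_4e_6]+\eps\,[e_1e_2e_4].
\]
As $\eps\downarrow0$, we have
$\la_{3,4}=\frac12\pm\eps/\sqrt2+O(\eps^2)$ and
$\BD=\eps/\sqrt2+O(\eps^2)$, while
$\al_{3,4}\to(e_3\pm e_4)/\sqrt2$. Both $W_\al$ and its upper bound tend
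to $\frac12$.
\end{proof}

In the next proof, the density statement is Ressayre's dominance property
\cite{Res}, derived from the second variation as by Vergne and Walter
\cite{VW}. There it serves to characterize the inequalities. We use it to
keep track of the remainder.

\begin{proof}[Proof of Theorem~\ref{thm:adapted}]
Let $\Phi$ be a saturating state with occupation numbers
$\mu_1>\dots>\mu_d$. Rotate it so that its natural orbitals are those of
$\Psi$. Write $a_i=a(\al_i)$, and let $V_-$ and $V_\ge$ be the negative
and nonnegative spectral subspaces of $\hat\D_\al$. Second-order
perturbation theory gives, for real $s$,
\[
0\le\D(\Phi+sv)=2s\operatorname{Re}\langle v,\hat\D_\al\Phi\rangle
+s^2\Bigl(\langle v,\hat\D_\al v\rangle
+\sum_{i<j}\frac{\ka_i-\ka_j}{\mu_i-\mu_j}|z_{ij}|^2\Bigr)+O(s^3),
\]
where $z_{ij}=\langle v,a_j^\dagger a_i\Phi\rangle
+\langle a_i^\dagger a_j\Phi,v\rangle$. Thus $\hat\D_\al\Phi=0$.

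Suppose that $0\ne v\in V_-$ is orthogonal to all $a_j^\dagger a_i\Phi$
with $i<j$. Whenever $\ka_i>\ka_j$ we have
$a_i^\dagger a_j\Phi\in V_\ge$, so $z_{ij}=0$. The coefficient of $s^2$
is then negative, which is impossible. Hence $V_\ge$ and the vectors
$a_j^\dagger a_i\Phi$, $i<j$, span $\wedge^N\C^d$.

Consider the polynomial map $(g,v)\mapsto g^{\ox N}v$, where $v\in V_\ge$
and $g$ ranges over the matrices with
$g\al_i\in\al_i+\lin(\al_j:j>i)$. We have just shown that its
differential at $(1,\Phi)$ is onto. By Chevalley's theorem its image
contains a nonempty Zariski open set, and so is dense. Write
$\Psi=\lim g_n^{\ox N}v_n$.

For each integer $c$ let $I_c=\{i\ge1:\ka_i\ge c\}$ and
$X_c=\lin(\al_i:i\in I_c)$. By Gram--Schmidt, $g_n=u_np_n$, where $u_n$
is unitary and $p_n$ preserves every $X_c$. Then $p_n^{\ox N}$ preserves
$V_\ge$. Orthonormalizing the $g_n\al_i$ from the largest index
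downwards, we see that $u_nX_c=g_nX_c$ has an orthonormal basis
\[
(f_{c,i})_{i\in I_c}\quad\text{with}\quad f_{c,i}\in\lin(\al_j:j\ge i).
\]
Pass to a subsequence along which the unitaries and these bases converge.
The limit $u$ satisfies $\Psi\in u^{\ox N}V_\ge$, and each $uX_c$ has a
basis of the same kind.

Put $\beta_i=u\al_i$. Since $\Psi$ has no component on which
$\hat\D_\beta$ is negative,
\begin{equation}
\langle\Psi,\hat\D_\beta\Psi\rangle\ge m\,W_\beta.
\label{eq:weight}
\end{equation}
Let $P_c$ project onto $uX_c$. On $\lin(\al_j:j\ge i)$ we have
$0\le\la_i-\rho\le1$. Therefore
\begin{align*}
\sum_{i\in I_c}\la_i-\Tr P_c\rho
&=\sum_{i\in I_c}\langle f_{c,i},(\la_i-\rho)f_{c,i}\rangle\\
&\ge\sum_{i\in I_c}\|(\la_i-\rho)f_{c,i}\|^2
\ge\|(1-P_c)\rho P_c\|_{\mathrm{HS}}^2 .
\end{align*}
Summing over $c$ gives
\begin{equation}
\D(\Psi)-\langle\Psi,\hat\D_\beta\Psi\rangle
\ge\sum_{\ka_i>\ka_j}|\langle\beta_i,\rho\beta_j\rangle|^2 .
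\label{eq:offdiag}
\end{equation}
Finally, diagonalize $\rho$ within each group of orbitals with equal
$\ka_i$. This changes neither $\hat\D_\beta$ nor the sum in
\eqref{eq:offdiag}. Adding \eqref{eq:weight} and \eqref{eq:offdiag}
proves the bound.

For optimality take $\D=1-\la_1$ on $\wedge^4\C^7$. It is saturated by
$\sqrt{0.6}\,[e_0e_1e_2e_3]+\sqrt{0.3}\,[e_0e_1e_4e_5]
+\sqrt{0.1}\,[e_0e_2e_4e_6]$, whose occupation numbers are distinct. Here
$m=1$, and $W_\beta=1-\langle\beta_1,\rho\beta_1\rangle\ge\D$ in every
basis.
\end{proof}

\end{document}
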